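# Itinerant Ferromagnetism in SU(N) Fermi Gases Beyond Mean Field: A First Order Transition at Every Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical minimization of the second-order free energy of the repulsive SU(N) Fermi gas has shown a first order ferromagnetic transition for $N=3,4,6$ and $T\le0.5\,T_F$ [C.-H. Huang and M. A. Cazalilla, arXiv:2211.12882]. Here we prove that this free energy has no tri-critical point for any $N\ge3$ at any temperature. The paramagnet gives way at a single critical coupling, where its susceptibility is still finite. The jump of the magnetization is bounded below by a constant independent of $N$ and $T$, and Tan's contact also jumps. No pattern of symmetry breaking is assumed. The proof rests on an exact form of the fluctuation correction as an effective interaction given by a weighted mean of two ideal-gas compressibilities. We also derive the pattern SU(N) → SU(N−1)×U(1) outside a bounded window of parameters, and show that the jump tends to its maximal value as $N\to\infty$, uniformly in $T$.

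## I. Introduction

In Stoner's theory, a two-component Fermi gas polarizes continuously once the repulsion exceeds the inverse density of states. Particle-hole excitations change this picture and make the transition first order at low temperature [1]. To second order in the scattering length $a_s$, the continuous transition returns above a tri-critical temperature close to $0.2\,T_F$ [2].

For $N>2$ components, Cazalilla, Ho and Ueda noticed that SU(N) symmetry allows a cubic term in the Landau free energy, which makes the mean-field transition first order [3]. Symmetry does not fix the coefficient of this term, however. Once fluctuations are included, the coefficient could vanish somewhere on the Stoner line, and a continuous transition would then be possible. Tri-critical points for $N\ge3$ were in fact proposed by Heiselberg [4], who intersected the Stoner line with the line where the paramagnetic and saturated gases have equal free energy.

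At $T=0$, the second-order energy is known in closed form [5,6]. Pera, Casulleras and Boronat minimized it along a one-parameter family of states and found a first order transition [6]. Yip, Huang and Kao computed the corresponding susceptibility [7]. At finite temperature, the closest work is that of Huang and Cazalilla [8]. Their unconstrained numerical minimization for $N=3,4,6$ showed no tri-critical point up to $0.5\,T_F$, with one component growing at the expense of the others.

In this work we settle the order of the transition for the same free energy, for all $N\ge3$ and all $T\ge0$. Section II introduces the free energy and its Landau expansion. Section III treats the Hartree-Fock approximation. Section IV contains our main results, and Sec. V applies them to Tan's contact. Section VI discusses their scope. The longer derivations are in the Appendices.

## II. Free energy and Landau expansion

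We set $\hbar=k_B=1$ and $g=4\pi a_s/m>0$. Consider a uniform three-dimensional gas with component densities $n_1\ge\dots\ge n_N\ge0$ and fixed total density $n$. To second order, the Helmholtz free energy density is [2,8]

$$F=\sum_\alpha\varphi(n_\alpha)+\sum_{\alpha<\beta}\left[g\,n_\alpha n_\beta+g^2W(n_\alpha,n_\beta)\right],\tag{1}$$

$$W(n_\alpha,n_\beta)=-\,\mathrm{P}\!\int_{\mathbf{p},\mathbf{k},\mathbf{q}}\frac{f_{\mathbf p\alpha}f_{\mathbf k\beta}\,(f_{\mathbf{p+q},\alpha}+f_{\mathbf{k-q},\beta})}{\epsilon_{\mathbf p}+\epsilon_{\mathbf k}-\epsilon_{\mathbf{p+q}}-\epsilon_{\mathbf{k-q}}}.\tag{2}$$

Here $\varphi(x)$ is the free energy density of one ideal component of density $x$, and $\mu(x)=\varphi'(x)$. The Fermi function $f_{\mathbf p\alpha}$ is taken at $\mu(n_\alpha)$, and each integral has measure $d^3p/(2\pi)^3$. The case $T=0$ is defined by the limit $T\to0$.

A *minimizer* is a global minimum of $F$ at fixed $n$. The paramagnet has $n_\alpha=\bar n\equiv n/N$ and free energy $F_P$. Every other state is called *polarized*. The saturated state has $n_1=n$ and free energy $F_S=\varphi(n)$. The magnetization is

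$$m_s=\frac{Nn_1-n}{(N-1)n},\tag{3}$$

which agrees with the definition in Ref. [8] when $n_2=\dots=n_N$. At a minimizer, $\partial_iF\le\partial_jF$ whenever $n_i>0$, where $\partial_i=\partial/\partial n_i$.

The ideal gas enters through its compressibility,

$$X(\mu)=\frac{\partial x}{\partial\mu}\propto\int_0^\infty\epsilon^{1/2}\Big(-\frac{\partial f}{\partial\epsilon}\Big)d\epsilon,\qquad \chi(x)\equiv X(\mu(x))=\frac1{\varphi''(x)}.\tag{4}$$

As a convolution of two log-concave functions, $X$ is log-concave [9]. Since $\chi'(x)=X'/X>0$, the function $\chi$ is increasing and concave, with $\chi(0)=0$. Moreover,

$$\tfrac13\le\gamma(x)\equiv x\chi'(x)/\chi(x)\le1.\tag{5}$$

The upper bound follows from concavity. For the lower bound, note that $x$, $X$ and $X'$ are the integrals of $\frac23\epsilon^{3/2}$, $\epsilon^{1/2}$ and $\frac12\epsilon^{-1/2}$ against one positive measure. The Cauchy-Schwarz inequality then gives $xX'\ge X^2/3$. We write $\bar\chi=\chi(\bar n)$ and $v=g\bar\chi$. At $T=0$, $v=2k_Fa_s/\pi$.

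Put $n_\alpha=\bar n+\delta_\alpha$ with $\sum_\alpha\delta_\alpha=0$. Since $F$ is symmetric and has no term coupling three components,

$$F-F_P=\frac{c_2}{2}\sum_\alpha\delta_\alpha^2+\frac{c_3}{6}\sum_\alpha\delta_\alpha^3+\cdots,\tag{6}$$

with $c_2=(\partial_1^2-\partial_1\partial_2)F$ and $c_3=(\partial_1^3-3\partial_1^2\partial_2)F$. The susceptibility is proportional to $1/c_2$. For $N\ge3$ we may take $\delta\propto(2,-1,-1,0,\dots)$. Hence the paramagnet cannot be a minimizer if $c_2=0$ and $c_3\neq0$.

For arbitrary $\delta$, Taylor's formula gives

$$F-F_P=A-gB+g^2C,\qquad A=\sum_\alpha\delta_\alpha^2\,\psi(n_\alpha),\qquad B=\tfrac12\sum_\alpha\delta_\alpha^2,\tag{7}$$

where $C$ does not depend on $g$ and

$$\psi(x)=\int_0^1\frac{(1-t)\,dt}{\chi\big(\bar n+t(x-\bar n)\big)}.$$

Because $\psi$ decreases, $A\ge2\psi(n)B$.

## III. Unrestricted Hartree-Fock

We begin with a criterion for the pattern of symmetry breaking. With subscripts on $W$ denoting derivatives, $\partial_\alpha F=gn+h(n_\alpha)$, where

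$$h(x)=\mu(x)-gx+g^2\Big[\sum_\beta W_x(x,n_\beta)-W_x(x,x)\Big].\tag{8}$$

*If $h$ is strictly concave at a minimizer, then $n_2=\dots=n_N$.* Indeed, suppose $n_N<n_2$. Minimality requires $h(n_N)\ge h(n_2)=h(n_1)$. If $n_1=n_2$, it also requires $h'(n_2)=(\partial_1^2-\partial_1\partial_2)F\ge0$. In either case strict concavity gives $h(n_N)<h(n_2)$, a contradiction. Arguments of this kind are familiar from mean-field Potts and SU(N) magnets [10].

The Hartree-Fock approximation drops $W$. Then $h'=1/\chi-g$ is strictly decreasing, so every polarized minimizer breaks SU(N) to SU(N−1)×U(1).

By Eq. (7) with $C=0$, the paramagnet is a minimizer exactly for $g\le\inf A/B$. Since $c_3=-\chi'/\chi^2<0$, we must have $c_2>0$ at this threshold. Thus $F$ is strictly convex near the paramagnet, and polarized minimizers cannot approach it. The Hartree-Fock transition is therefore first order for all $N\ge3$ and $T\ge0$. In particular, the Hartree-Fock tri-critical points of Ref. [4] disappear when partially polarized states are admitted.

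## IV. Fluctuation effects

We now keep the full free energy (1).

**Theorem 1.** *For every $N\ge3$, $T\ge0$ and $n>0$ there is a coupling $g_c$, with $0.618/\chi(n)\le g_c<0.92/\bar\chi$, such that:*

1. *The paramagnet is the only minimizer for $g<g_c$, and is not a minimizer for $g>g_c$.*
2. *Its susceptibility is finite for all $g\le g_c$.*
3. *At $g_c$, both the paramagnet and at least one polarized state are minimizers. Every such polarized state has $m_s\ge m_*$, where $m_*>0$ is independent of $N$, $T$ and $n$.*

### A. Effective interaction

Appendix A shows that, with $\mu=\mu(x)$ and $\nu=\mu(y)$,

$$W(x,y)=G(\mu,\nu)+G(\nu,\mu),\qquad G(\mu,\nu)=\int_0^\infty\!\!\int_0^\infty X(\mu-t)X(\mu-t-s)X(\nu-s)\,dt\,ds.\tag{9}$$

Define $R_x(s)=X(\mu-s)/X(\mu)$. It falls from 1 to 0 on $s\ge0$, so $p_x=-\partial_sR_x$ is a probability density. By log-concavity, $R_x(s)$ is nondecreasing in $x$. Hence

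$$P(x,y)=\int_0^\infty R_x(s)\,p_y(s)\,ds$$

is nondecreasing in $x$. Integration by parts gives $P(x,y)+P(y,x)=1$, so $P(x,y)\ge\frac12$ for $x\ge y$.

The $t$ integral in Eq. (9) yields $\partial_xG(\mu,\nu)=\int_0^\infty X(\mu-s)X(\nu-s)\,ds$. Differentiating in $y$ and symmetrizing, we obtain

$$\Gamma(x,y)\equiv W_{xy}=\chi(x)P(x,y)+\chi(y)P(y,x).\tag{10}$$

Since $W$ vanishes on both axes, $W=\int_0^x\!\int_0^y\Gamma$. Fluctuations thus replace $g$ by $g+g^2\Gamma$, where $\Gamma$ is a mean of two compressibilities that favors the larger one:

$$\tfrac12[\chi(x)+\chi(y)]\le\Gamma(x,y)\le\max\{\chi(x),\chi(y)\}.\tag{11}$$

For $a\le c$ and $y\le c$ we also have

$$\Gamma(c,y)-\Gamma(a,y)\ge\tfrac12\big[\chi(c)-\chi(\max\{a,y\})\big].\tag{12}$$

For $y\ge a$ this follows from Eq. (11). For $y\le a$, write $\Gamma(x,y)=\chi(y)+[\chi(x)-\chi(y)]P(x,y)$ and use $P(c,y)\ge P(a,y)\ge\frac12$.

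### B. A constraint on polarized states

For any two components,

$$\partial_iF-\partial_jF=\int_{n_j}^{n_i}\Big[\frac1{\chi(y)}-g-g^2\Gamma(n_j,y)\Big]dy+g^2\sum_{\beta\ne i}\int_0^{n_\beta}\big[\Gamma(n_i,y)-\Gamma(n_j,y)\big]dy.\tag{13}$$

Apply this to a polarized minimizer, with $n_i=n_1\equiv c$ and $n_j=n_N\equiv a$. The right side of Eq. (12) is nonincreasing in $y$. Its integral over $[0,n_\beta]$ is therefore at least $n_\beta/c$ times its integral over $[0,c]$, and the latter equals $\frac12\int_a^cy\chi'\,dy$. Using also $\Gamma(a,y)\le\chi(y)$ for $y\geq a$, we find

$$0\ge\int_a^c\frac{dy}{\chi}\left\{1-g\chi+g^2\chi^2\left[\gamma\,\frac{n-c}{2c}-1\right]\right\}.\tag{14}$$

This inequality has two immediate consequences. First, the integrand is positive if $g\chi(n)\le(\sqrt5-1)/2$, so no polarized minimizer exists at such couplings. Second, if $(n-c)/c>15/2$, then Eq. (5) shows that the braces exceed $(1-g\chi/2)^2\ge0$. Hence every polarized minimizer satisfies

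$$n_1\ge\tfrac{2}{17}\,n\tag{15}$$

for all $N$, $T$ and $g$.

### C. Uniqueness of the transition

For the saturated state, the ratio $A/B$ is

$$g_1=\frac2N\big[(N-1)\psi(n)+\psi(0)\big].$$

Concavity of $\chi$ gives $\psi(0)\le1/\bar\chi$. It also gives $\chi(\bar n+t(n-\bar n))\le\bar\chi\,[1+(N-1)t]$. Jensen's inequality with weight $2(1-t)$ then yields $\psi(n)\ge3/[2(N+2)\bar\chi]$. Together with $\psi(n)\le1/(2\bar\chi)$, these bounds imply, for $N\ge3$,

$$g_1\bar\chi\le\frac{N+1}{N}\le\frac43,\qquad g_1\le\frac{2(5N+1)}{3N}\,\psi(n)\le\frac{32}{9}\,\psi(n).\tag{16}$$

Suppose the paramagnet is a minimizer. Then $F_P\le F_S$. By Eq. (11), $W(\bar n,\bar n)\ge k\bar n^2\bar\chi$, where $k=(\bar n\bar\chi)^{-1}\int_0^{\bar n}\chi\,dx\ge\frac12$. Therefore

$$v+kv^2\le g_1\bar\chi.\tag{17}$$

It follows that $g<g_1$ and $v\le\sqrt{11/3}-1<0.92$. At $T=0$ we have $k=\frac34$ and $g_1\bar\chi=\frac95(N^{2/3}-1)/(N-1)<1$. In that case Eq. (17) gives the stronger bound $v<\frac23$.

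For any polarized state, Eq. (7) gives

$$\frac{d}{dg}\,\frac{F-F_P}{g^2}=\frac{gB-2A}{g^3}<0\qquad\text{for }g<4\psi(n).$$

Since $g_1<4\psi(n)$, a paramagnet that is a minimizer at one coupling is the unique minimizer at every smaller coupling. The set of couplings at which it is a minimizer is closed, so it is an interval ending at some $g_c$. This proves part 1 and the bounds on $g_c$.

### D. Finite susceptibility

Define $w=W_{xx}(\bar n,\bar n)/\bar\chi$. Since $\Gamma(x,x)=\chi(x)$,

$$\bar\chi\,c_2=1-v+v^2\big[(N-1)w-1\big].\tag{18}$$

Letting $c\to a=\bar n$ in Eq. (12) and integrating over $y\le\bar n$ gives $w\ge\gamma/2\ge1/6$. In particular, for $N\ge9$ there is no Stoner instability at any temperature or coupling.

Now let $g\le g_c$. If $T=0$, then $v<\frac23$ and $\bar\chi c_2\ge1-v-\frac23v^2>0$. If $N\ge7$, then $\bar\chi c_2\ge1-v>0$.

It remains to treat $T>0$ and $3\le N\le6$. By symmetry of $\Gamma$, we have $W_{xxy}(\bar n,\bar n)=\chi'/2$, where $\chi'=\chi'(\bar n)$. Appendix B proves that

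$$W_{xxx}(\bar n,\bar n)\le\left(\tfrac12-w\right)\chi'.\tag{19}$$

Suppose $c_2=0$, so that $v^2(N-1)w=v^2+v-1$. Then

$$\frac{\bar\chi^2c_3}{\chi'}=-1+v^2\left[\frac{(N-1)W_{xxx}}{\chi'}-\frac32\right]\le\frac{N-6}{2}\,v^2-v<0.\tag{20}$$

The cubic coefficient therefore cannot vanish on the Stoner line. By Eq. (6), the paramagnet would not be a minimizer, contrary to $g\le g_c$. Hence $c_2>0$, which proves part 2.

### E. The jump

Fix $N$ and $n$. We claim that no sequence of polarized minimizers, at parameters $(T_j,g_j)$ with $g_j/g_c(T_j)\to1$, can have $m_s\to0$. If one did, all its densities would tend to $\bar n$. Passing to a subsequence leaves three cases.

- **$T_j\to T_*\in(0,\infty)$.** We may assume $g_j\to g_*$. By continuity, the paramagnet is a minimizer at $(T_*,g_*)$, so $c_2>0$ there. For large $j$, $F$ is then strictly convex in a fixed neighborhood of the paramagnet. The paramagnet is the only stationary point in that neighborhood, a contradiction.
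- **$T_j\to\infty$.** Here $\gamma\to1$ and $\limsup v\le0.92$. The braces in Eq. (14) are at least $1-v-o(1)>0$, a contradiction.
- **$T_j\to0$, including $T_j=0$.** The coefficients of Eq. (17) tend to their $T=0$ values, so $\limsup v\le\frac23$. The braces are at least $1-v-\frac23v^2-o(1)\ge\frac1{27}-o(1)$, again a contradiction.

Take $T$ fixed and $g\downarrow g_c$. The claim shows that the minimizers accumulate at a polarized minimizer at $g_c$. Taking instead $g_j=g_c(T_j)$ shows that $m_s$ is bounded below uniformly in $T$ for each $N$. By scaling, the bound does not depend on $n$.

Finally, Eq. (15) gives $m_s\ge(2N-17)/[17(N-1)]\ge1/136$ for all $N\ge9$. Only finitely many other values of $N$ remain, so a common $m_*>0$ exists. This completes the proof of Theorem 1.

### F. Pattern of symmetry breaking

Let $\lambda_T=(2\pi/mT)^{1/2}$ and $\Phi=\varphi(n)/n-\varphi(\bar n)/\bar n$.

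**Theorem 2.** *There are absolute constants $\varepsilon>0$ and $N_0$ such that a polarized minimizer has $n_1>n_2=\dots=n_N$ if any one of the following holds:*

$$\text{(a) } n_1\ge(1-\varepsilon)n,\qquad\text{(b) } v\ge2/\varepsilon,\qquad\text{(c) } n\lambda_T^3\le\varepsilon,\qquad\text{(d) } N\ge N_0.$$

*Moreover, as $N\to\infty$, uniformly in $T$, $n$ and all polarized minimizers,*

$$m_s=1-O(1/\ln N),\qquad g_c=\frac{2\Phi}{n}\,\big[1+O(1/\ln N)\big].\tag{21}$$

Case (a) is proved in Appendix C, and Eq. (21) in Appendix D. Together they give (d).

For (b), use $F\le F_S$, $W\ge0$ and the convexity of $\varphi$. These give $g(n^2-\sum_\alpha n_\alpha^2)\le g_1n^2$. Hence $1-n_1/n\le g_1/g\le4/(3v)$, and (a) applies.

For (c), use units $T=\lambda_T=1$. By the series in Appendix A, $W$ is analytic near the origin, vanishes on the axes, and begins with $xy(x+y)/4$. Thus $W_{xxx}(x,y)=O(y)$ and $W_x(x,x)=\frac34x^2+O(x^3)$. Equation (8) then gives

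$$h''=-\chi'/\chi^2+g^2\big[-\tfrac32+O(n)\big],$$

uniformly in $N$. This is negative for small $n$, so the criterion of Sec. III applies.

## V. Finite temperature Tan's contact

By the adiabatic relation [11], the contact density is $\mathcal C=(4\pi a_s)^2\,\partial F_{\min}/\partial g$. Just below $g_c$, the slope of $F_{\min}$ is that of the paramagnet. Just above $g_c$, it is at most that of any polarized minimizer at $g_c$.

Such a state has $A-g_cB+g_c^2C=0$. By Eq. (16),

$$\partial_g(F-F_P)=B-\frac{2A}{g_c}\le-B\left[\frac{4\psi(n)}{g_c}-1\right]\le-\frac B8.$$

Also $B\ge(N-1)m_s^2n^2/(2N)\ge m_s^2n^2/3$. Therefore

$$\mathcal C(g_c^-)-\mathcal C(g_c^+)\ge\frac{(4\pi a_s\,n\,m_s)^2}{24}.\tag{22}$$

The equilibrium free energy thus has a kink at $g_c$, and the contact drops by a finite amount at every temperature.

## VI. Discussion and conclusions

For the second-order free energy, the boundary of the paramagnetic phase is first order for all $N\ge3$ and all $T$. The absence of a tri-critical point reported in Ref. [8] is thus not a consequence of the temperatures or values of $N$ sampled there. The condition $N\ge3$ is necessary, given the tri-critical point at $N=2$ [2].

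Two known limits provide checks. At $T=0$, the integrals in Appendix B give $w=(7-4\ln2)/15$, and Eq. (18) becomes the susceptibility of Ref. [7]. Also at $T=0$, Eq. (21) gives $k_Fa_s\simeq(9\pi/10)N^{-1/3}$ at the transition, the large-$N$ limit of the result in Ref. [6].

Our results concern the functional (1) and uniform states. They are not statements about the exact many-body problem, and they do not address spatial phase separation. The transition lies outside the controlled range of perturbation theory, and third-order terms or resummations can alter it [12,13].

We have not evaluated $\varepsilon$, $N_0$, or the lower bound on the jump for $3\le N\le8$. The pattern of symmetry breaking remains unproved where $N<N_0$, $n\lambda_T^3>\varepsilon$ and $v<2/\varepsilon$, unless the state is nearly saturated. There the evidence for it is still numerical [8]. Theorem 1 does not depend on that pattern.

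## Appendix A: Second order free energy

Put $\mathbf p'=\mathbf{p+q}$. The denominator in Eq. (2) equals $-D/m$, with $D=(\mathbf p-\mathbf p')\cdot(\mathbf k-\mathbf p')$. The two terms in the numerator are exchanged by $\alpha\leftrightarrow\beta$. Hence $W=G(\mu,\nu)+G(\nu,\mu)$, with

$$G(\mu,\nu)=m\,\mathrm P\!\int_{\mathbf p,\mathbf k,\mathbf p'}\frac{f_\mu(\mathbf p)f_\nu(\mathbf k)f_\mu(\mathbf p')}{D}.$$

We write $\mathrm P(1/D)=\int_0^\infty\sin(\tau D)\,d\tau$. This is a tempered distribution, because $D$ is a nondegenerate quadratic form in six variables and its oscillatory integrals decay as $\tau^{-3}$.

For $\mu,\nu<0$, the fugacity expansions of the Fermi functions converge as Schwartz functions, so we may integrate term by term. Consider the Gaussian weight $e^{-(j\epsilon_{\mathbf p}+l\epsilon_{\mathbf k}+r\epsilon_{\mathbf p'})/T}$, whose integral is $\lambda_T^{-9}(jlr)^{-3/2}$. Each Cartesian component of $\mathbf p-\mathbf p'$ and $\mathbf k-\mathbf p'$ has variance

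$$V_1=mT(1/j+1/r),\qquad V_2=mT(1/l+1/r),$$

respectively, and their covariance is $K=mT/r$. Therefore

$$\Big\langle\mathrm P\frac1D\Big\rangle=\mathrm{Im}\int_0^\infty\frac{d\tau}{\big[1-2iK\tau+(V_1V_2-K^2)\tau^2\big]^{3/2}}=\mathrm{Im}\,\frac{1}{\sqrt{V_1V_2-K^2}-iK}=\frac K{V_1V_2}.$$

Summing the terms gives

$$G=\frac1{T\lambda_T^9}\sum_{j,l,r\ge1}\frac{(-1)^{j+l+r+1}\,e^{[(j+r)\mu+l\nu]/T}}{\sqrt{jlr}\,(j+r)(l+r)}.$$

For $\mu=\nu$, this is the series of Lee and Yang [14].

Inserting $X(\mu)=(T\lambda_T^3)^{-1}\sum_{j\ge1}(-1)^{j+1}j^{-1/2}e^{j\mu/T}$ into Eq. (9) gives the same series. Both integral expressions for $G$ are holomorphic in the fugacities away from $(-\infty,-1]$. They therefore agree for all real $\mu$ and $\nu$. As $T\to0$, Eq. (9) persists with $X\propto\max(\mu,0)^{1/2}$.

## Appendix B: Bound on the cubic coefficient

Define

$$d_x(s)=X'(\mu-s)-\chi'(x)X(\mu-s),\qquad L_y(s)=\int_0^\infty X(\nu-t)X'(\nu-t-s)\,dt.$$

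Log-concavity gives $d_x=\chi(x)^2\,\partial_xR_x\ge0$. Also $0\le L_y\le\chi(y)^2$ and $\int_0^\infty d_x\,ds=\chi(x)[1-\gamma(x)]$.

An integration by parts gives $\partial_xG(\nu,\mu)=\int_0^\infty X(\nu-t)^2dt-\int_0^\infty R_xL_y\,ds$. Hence

$$W_{xx}(x,y)=\chi(y)P(y,x)-\frac1{\chi(x)^2}\int_0^\infty d_x(s)L_y(s)\,ds.\tag{B1}$$

Now let $T>0$ and $y=x$, and put $\ell=X'(\mu)/X(\mu)=\chi'(x)$. Introduce

$$I_{jkl}=\int_0^\infty\!\!\int_0^\infty X^{(j)}(\mu-t)\,X^{(k)}(\mu-s)\,X^{(l)}(\mu-t-s)\,dt\,ds,$$

which is symmetric in $j$ and $k$. Then $W_{xx}(x,x)=\chi/2-Y/\chi^2$, with $Y=I_{011}-\ell I_{001}$. In particular, $Y/\chi^3=\frac12-w$ at $x=\bar n$.

Let a dot denote $d/d\mu$. The derivatives of the last two factors combine into a total $s$ derivative, so

$$\dot I_{011}=I_{111}+\tfrac12\ell X^3,\qquad\dot I_{001}=I_{011}+\tfrac12X^3.$$

Consequently,

$$\dot Y-\ell Y=I_{111}-2\ell I_{011}+\ell^2I_{001}-\dot\ell I_{001}=\iint d_x(t)\,d_x(s)\,X'(\mu-t-s)\,dt\,ds-\dot\ell\,I_{001}\ge0,$$

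because $\dot\ell\le0$. Subtracting $W_{xxy}=\ell/2$ from the total $x$ derivative of $W_{xx}(x,x)$ gives

$$W_{xxx}(x,x)=-\frac{\dot Y-2\ell Y}{\chi^3}\le\frac{\ell Y}{\chi^3}.$$

This is Eq. (19).

## Appendix C: Nearly saturated states

Let $\sigma(x)=x/\chi(x)$. Then $d\sigma/d\mu=1-\gamma\in[0,\frac23]$. Also $\sigma\to T$ as $\mu\to-\infty$, and $\frac32\sigma-\mu\to0$ as $\mu\to\infty$. Hence $\sigma\ge T$ and $\mu\le\frac32\sigma$.

For $T>0$, the representation $X\propto\int\epsilon^{-1/2}f\,d\epsilon$ gives $T\chi'\ge1-e^{\mu/T}$. Since $\gamma=\sigma\chi'$, we obtain $1-\gamma\le e^{\mu/T}$.

Suppose no $\varepsilon$ works in case (a). Then there is a sequence of minimizers, with arbitrary $N$, $T$ and $g$, such that $a=n_N<b=n_2$ and $(n-c)/c\to0$, where $c=n_1$. Put $u=g\chi(c)$ and $\sigma_c=\sigma(c)$.

Use $\partial_1F=\partial_2F$ in Eq. (13), together with $\Gamma(b,y)\ge\chi(y)/2\ge\chi(c)y/(2c)$ and $\Gamma\le\chi(c)$. This gives

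$$\mu(c)-\mu(b)\ge[1-o(1)]\,\sigma_c\,(u+u^2/4).\tag{C1}$$

Next apply Eq. (13) to components 2 and $N$. The terms with $\beta\ge3$ are nonnegative by Eq. (12). The term $\beta=1$ is $g^2\int_a^bW_{xx}(y,c)\,dy$, which we bound below using Eq. (B1). The result is

$$\partial_2F-\partial_NF\ge\int_a^b\frac{dy}{\chi}\big[1-g\chi-g^2\chi^2-u^2(1-\gamma)\big].\tag{C2}$$

We show that the bracket is eventually positive.

Since $d\ln x/d\mu=1/\sigma\ge1/\sigma_c$ for $x\le c$, Eq. (C1) eventually gives $b/c\le e^{-u/2}$. By Eq. (5),

$$g\chi(b)\le u(b/c)^{1/3}\le ue^{-u/12}(b/c)^{1/6}\to0.$$

Along a subsequence with $u\le6/5$, we have $u^2(1-\gamma)\le24/25$, which suffices.

Along a subsequence with $u>6/5$, Eq. (C1) and $\mu(c)\le\frac32\sigma_c$ eventually give $\mu(b)\le-\sigma_cu^2/50$. This is impossible at $T=0$. For $T>0$, put $z=e^{\mu(b)/T}$, so that $1-\gamma\le z$ on $[a,b]$. After passing to a further subsequence, there are two possibilities.

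- If $\sigma_c/T\to\infty$, then $u^2z\le50T/\sigma_c\to0$.
- If $\sigma_c/T$ is bounded, then $\mu(c)/T$ is bounded above, and $b/c\to0$ forces $z\to0$. Hence $u^2z\le u^2e^{-u^2/100}z^{1/2}\to0$.

In every case Eq. (C2) gives $\partial_2F>\partial_NF$, contradicting minimality.

## Appendix D: Large N

Let $e(x)=\varphi(x)/x$ and $\Pi(x)=xe'(x)=\int_0^1\sigma(tx)\,dt$. By Eq. (5), $\Pi$ is nondecreasing, $\Pi/x^{2/3}$ is nonincreasing, and $\Pi\le\sigma$. Hence

$$\Pi(\bar n)\ln N\le\Phi\le\tfrac32N^{2/3}\,\bar n/\bar\chi.\tag{D1}$$

Define $H(p)=[e(pn)-e(\bar n)]/\Phi$. On $[1/N,1]$, it is a concave function of $p^{2/3}$ that rises from 0 to 1. For $p<1/N$, Eq. (D1) gives $H(p)\ge\ln(Np)/\ln N$. Thus, for all $0<p\le1$,

$$H(p)\ge p^{2/3}-N^{-2/3}-\frac{\max\{0,-\ln(Np)\}}{\ln N}.$$

Put $p_\alpha=n_\alpha/n$, $\theta=gn/(2\Phi)$ and $\Delta=\sum_\alpha(p_\alpha^{5/3}-p_\alpha^2)\ge0$. Using $W\ge0$ and $-p\ln(Np)\le1/N$, we find

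$$\frac{F-F_S}{n\Phi}\ge(\theta-1)\Big(1-\sum_\alpha p_\alpha^2\Big)+\Delta-\eta_N,\qquad\eta_N=N^{-2/3}+\frac1{\ln N}.$$

On the other hand, $W(\bar n,\bar n)\le\bar n^2\bar\chi$ and Eq. (D1) give

$$\frac{F_P-F_S}{n\Phi}\le\theta-1+3\theta^2N^{-1/3}.$$

Compare a minimizer with $F_S$ if $\theta\ge1$, and with $F_P$ if $\theta<1$. In both cases,

$$\Delta+\max\{0,1-\theta\}\sum_\alpha p_\alpha^2\le\eta_N+3N^{-1/3}.$$

A polarized minimizer has $p_1\ge2/17$ by Eq. (15). Since $\Delta\ge p_1^{5/3}(1-p_1^{1/3})$, it follows that $1-p_1=O(1/\ln N)$ and $\theta\ge1-O(1/\ln N)$.

Such a minimizer exists at $g_c$ by Theorem 1. Finally, $g_c\le g_1$ means $\theta\le N/(N-1)$ at $g_c$. This proves Eq. (21).
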